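\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{A necessary and sufficient criterion for Gaussian angular fluctuations in radial determinantal processes}
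\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider angular statistics of rotation invariant determinantal ensembles with an arbitrary radial weight. The central limit theorem holds for all test functions of bounded mean oscillation if and only if the weight has unbounded support or is a point mass. This removes the moment assumptions of Ehrhardt and Rider, and proves their conjecture that CUE is the only weight of bounded support whose limits are all Gaussian. For bounded support the limit is identified, for the optimal class of test functions, as a Gaussian plus an independent linear statistic of a Bergman process.
\end{abstract}

\section{Introduction}

Fix a nonzero positive measure $\mu$ on $(0,\infty)$ with finite moments $m_\xi=\int r^\xi d\mu(r)$, $\xi\ge0$. Put $d\m(re^{i\theta})=d\mu(r)\,d\theta/2\pi$, and draw $n$ points of the plane from the law
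\be\label{law}
\frac1{Z_n}\prod_{j<k}|z_j-z_k|^2\prod_{k=1}^n d\m(z_k).
\ee
Three weights will serve as reference points.

\medskip\noindent
{\it Ginibre ensemble.} Here $d\mu=re^{-r^2}dr$, and the support is unbounded.

\medskip\noindent
{\it Circular Unitary Ensemble (CUE).} Here $\mu$ is a point mass.

\medskip\noindent
{\it Truncated unitary ensembles.} Here $d\mu=r(1-r^2)^{\alpha-1}dr$ on $(0,1)$. For integer $\alpha\ge1$ the points are the eigenvalues of an $n\times n$ corner of a Haar matrix in $U(n+\alpha)$ \cite{ZS}. The case $\alpha=1$ is the truncated Bergman process.

\medskip
We want to determine the weights $\mu$ for which the angular statistic
$$
X_{f,n}=\sum_{k=1}^n f(\arg z_k)
$$
obeys a central limit theorem (CLT). Its mean is $nf_0$, where $f_k=\frac1{2\pi}\int f(\theta)e^{-ik\theta}d\theta$.

Following work of Rider \cite{Ri} on the Ginibre case, Ehrhardt and Rider \cite{ER} treated this question under decay assumptions on the second derivative of $L(\xi)=\ln m_\xi$. When $L''$ is not integrable and decays regularly at a rate $\xi^{-\beta}$, $1/2<\beta\le1$, they proved a CLT for $f$ in a Sobolev space $H^\sigma(\T)$ with $\sigma\ge1/\beta$. When $L''=O(\xi^{-\beta})$ with $\beta>1$, they showed that $X_{f,n}-nf_0$ converges in law to a variable $\cZ$ whose cumulants satisfy an operator recursion. They asked for which weights $\cZ$ is Gaussian, and conjectured that CUE is the only one.

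One part of the problem has since been clarified by general results. Breuer and Duits \cite{BD} bounded the cumulants of a bounded linear statistic of a projection process by its variance. As a consequence the growth condition in Soshnikov's CLT \cite{So} can be dropped: for bounded $f$, divergence of the variance suffices (see also \cite{BuDy,DL}). Such results say nothing when the variance stays bounded, and we know of no earlier progress on the conjecture.

As in \cite{ER}, the starting point is the identity, valid for $a\in L^1(\T)$,
\be\label{det}
\E\prod_{k=1}^na(\arg z_k)=\det M_{\mu,n}(a),\qquad
M_{\mu,n}(a)=(a_{j-k}\rho_{j,k})_{0\le j,k<n},
\ee
in which $\rho_{j,k}=m_{j+k}/(m_{2j}m_{2k})^{1/2}$. We will see that the variance $V_n(f)$ of $X_{f,n}$ increases to
\be\label{V}
V(f)=\sum_{k\ne0}w(k)|f_k|^2,\qquad
w(k)=|k|+\sum_{j\ge0}\bigl(1-\rho_{j,j+|k|}^2\bigr),
\ee
with the convention $\infty\cdot0=0$. The test functions are taken from $\BMO(\T)$. This class contains $L^\infty$ and $H^{1/2}$, and allows for logarithmic singularities. The main result makes no further assumption on $\mu$.

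\begin{theorem}\label{t1}
The following are equivalent.
\begin{enumerate}
\item[(i)] The measure $\mu$ has unbounded support or is a point mass.
\item[(ii)] For every nonconstant real $f\in\BMO$,
\be\label{clt}
\frac{X_{f,n}-nf_0}{\sqrt{V_n(f)}}\Rightarrow N(0,1),\qquad n\to\infty.
\ee
\item[(iii)] For the single function $f_*(\theta)=\cos\theta+\cos2\theta$, some affine normalization of $X_{f_*,n}$ converges in law to $N(0,1)$.
\end{enumerate}
\end{theorem}

It is deduced from three more detailed statements. The first concerns infinite variance.

\begin{theorem}\label{t2}
Let $f$ be real.
\begin{enumerate}
\item[(a)] If $f\in\BMO$ and $V(f)=\infty$, then (\ref{clt}) holds. If $\mu$ has unbounded support, then $V(f)=\infty$ for every nonconstant $f$.
\item[(b)] If $\mu$ has unbounded support, $L''(\xi)\to0$ as $\xi\to\infty$, and $f\in H^1$, then
$$
\frac{X_{f,n}-nf_0}{\sqrt{L'(2n)/2}}\Rightarrow N\Bigl(0,\sum_{k\in\Z}k^2|f_k|^2\Bigr).
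$$
\end{enumerate}
\end{theorem}

The normalizing sequence $\iota_\mu(2n)$ of \cite{ER} equals $L'(2n)/2+O(1)$. Thus (b) extends \cite[Theorem 1.1]{ER} to all $\beta>0$, and to all $f$ for which the limiting variance is finite. For bounded $f$, the first assertion of (a) is the consequence of \cite{BD} mentioned above.

If the support is bounded we may dilate so that $\max\supp\mu=1$. Let $\cB$ be the determinantal process on the open unit disk $\D$ with kernel $\sum_{j\ge0}(z\bar z')^j/m_{2j}$ relative to $\m$. This is the Bergman process of the weight $\mu$. For $d\mu=r\,dr$ it is the zero set of the Gaussian power series of Peres and Vir\'ag \cite{PV}. Write $h_f$ for the harmonic extension of $f$, and let $\cG_f$ be a centered Gaussian family, linear in $f$ and independent of $\cB$, with $\E\cG_f^2=\sum_{k\in\Z}|k||f_k|^2$ for real $f$.

\begin{theorem}\label{t3}
Assume $\max\supp\mu=1$.
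\begin{enumerate}
\item[(a)] If $V(f)<\infty$, then
$$
\cY_f=\lim_{s\uparrow1}\sum_{z\in\cB,\ |z|<s}\bigl(f(\arg z)-h_f(z/s)\bigr)
$$
exists in $L^2$, and
$$
X_{f,n}-nf_0\Rightarrow\cZ_f:=\cG_f+\cY_f
$$
with convergence of all moments.
\item[(b)] For complex $b$ with $V(b)<\infty$,
$$
\lim_{n\to\infty}e^{-nb_0}\det M_{\mu,n}(e^b)=\exp\Bigl(\sum_{k\ge1}kb_kb_{-k}\Bigr)\,\E e^{\cY_b}.
$$
If $b$ is real, $b,e^b\in L^1$ and $V(b)=\infty$, the limit on the left is $+\infty$.
\end{enumerate}
\end{theorem}

If $L''=O(\xi^{-\beta})$ with $\beta>1$, formula (\ref{tent}) below gives $w(k)=O(|k|+|k|^{2/\beta})$. Hence (a) covers all test functions of \cite[Theorem 1.2]{ER}. For CUE the process $\cB$ is empty, and (b) is Ibragimov's sharp form of the strong Szeg\H{o} theorem.

\begin{theorem}\label{t4}
Assume that $\max\supp\mu=1$ and that $\mu$ is not a point mass. Let $f$ be real with $V(f)<\infty$.
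\begin{enumerate}
\item[(a)] We have
$$
\E\cZ_{f_*}^3\ge\frac34\Bigl(1-\frac{m_1^2}{m_0m_2}\Bigr)>0,
$$
and $\cZ_{f+tf_*}$ is Gaussian for at most three values of $t\in\R$.
\item[(b)] If $\mu(\{1\})>0$ and $\int_{(0,1)}(1-r)^{-1}d\mu<\infty$, then $\cZ_f$ is not Gaussian unless $f$ is constant.
\item[(c)] Suppose $\mu$ has a density lying between two positive multiples of $r^\gamma(1-r)^{\alpha-1}$ on $(0,1)$, where $\alpha,\gamma>0$. For nonconstant $f\in C^2$ there are $c_1,c_2>0$, depending only on $f$, such that
\be\label{tail}
\ln\E e^{\lambda\cY_f}=c_1\lambda^2+\bigl(\alpha-\tfrac12\bigr)c_2\,\lambda\ln\lambda+O(\lambda),\qquad\lambda\to+\infty.
\ee
In particular $\cZ_f$ is not Gaussian if $\alpha\ne1/2$.
\end{enumerate}
\end{theorem}

Part (a) proves the conjecture of \cite{ER} as a classification of weights. A stronger reading asks that, apart from CUE, no nonconstant $f$ at all has a Gaussian limit. Part (b) establishes this for a class that includes all finitely supported weights. Part (c) does so for $C^2$ functions in the truncated Bergman process and in every truncation of a Haar unitary. We have not decided the stronger statement for general $\mu$. The remark in Section \ref{s7} shows that no fixed number of cumulants can prove it.

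Sections \ref{s2}--\ref{s4} contain the variance computations, the operator estimates and a determinant limit. Theorems \ref{t2} and \ref{t3} are derived in Sections \ref{s5} and \ref{s6}. Section \ref{s7} proves Theorem \ref{t4}(a),(b) and Theorem \ref{t1}, and Section \ref{s8} proves (\ref{tail}).

Finally, the constants in Proposition \ref{pHS} do not depend on $\mu$. So (\ref{clt}) also holds for $n$-dependent weights, such as that of the spherical ensemble, whenever $f\in\BMO$ and the variance diverges.

\section{On the variance}\label{s2}

The functions $v_j=r^j/\sqrt{m_{2j}}$ are unit vectors in $L^2(\mu)$ with $\langle v_j,v_k\rangle=\rho_{j,k}$. The functions $e_j=v_je^{ij\theta}$ are orthonormal in $L^2(\m)$. The ensemble (\ref{law}) is determinantal, and its kernel $K_n$ is that of the projection $P_n$ onto the span of $e_0,\dots,e_{n-1}$; see \cite{HKPV} for background.

We regard functions on $\T$ as functions of $\arg z$, identify functions with multiplication operators, and put $X_{u,n}=\sum_k u(z_k)$ for any function $u$ on the plane. With $\|\cdot\|_2$ the Hilbert-Schmidt norm, the standard formulas are
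$$
\E\prod_k a(z_k)=\det P_naP_n,
$$
the determinant being taken on the range of $P_n$, and
\be\label{var}
\begin{split}
V_n(u):=\E|X_{u,n}-\E X_{u,n}|^2&=\|(I-P_n)uP_n\|_2^2\\
&=\frac12\iint|u(z)-u(z')|^2|K_n(z,z')|^2\,d\m\,d\m .
\end{split}
\ee
Since $P_n$ commutes with rotations, $V_n$ is additive over the angular Fourier modes of $u$. For real $\psi=\psi(r)$ and $k\ge1$, computing the norm in the basis $e_j$ gives
\be\label{mode}
V_n(\psi e^{\pm ik\theta})=\sum_{0\le j<n-k}\dist(\psi v_j,\C v_{j+k})^2+\sum_{(n-k)_+\le j<n}\|\psi v_j\|^2 .
\ee
Taking $\psi=1$ we find $V_n(f)=\sum_k w_n(k)|f_k|^2$, where
$$
w_n(k)=\min(|k|,n)+\sum_{0\le j<n-|k|}\bigl(1-\rho^2_{j,j+|k|}\bigr).
$$
This proves that $V_n(f)$ increases to (\ref{V}). The integral in (\ref{var}) also shows that
\be\label{k2}
w_n(k)\le k^2w_n(1).
\ee

\begin{proposition}\label{pvar}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] $w(k)<\infty$ if and only if $\mu$ has bounded support.
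\item[(b)] If the support is unbounded and $L''\to0$, then $w_n(k)\sim k^2L'(2n)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $L$ is convex, and $L'$ increases to $\ln\sup\supp\mu$. For $j\ge1$,
\be\label{tent}
\ell_{j,k}:=-\ln\rho_{j,j+k}^2=\int\bigl(k-|\xi-2j-k|\bigr)_+L''(\xi)\,d\xi .
\ee

(a): For bounded support $\sum_{j\ge1}\ell_{j,1}\le\int_2^\infty L''<\infty$, and (\ref{k2}) applies. Now let the support be unbounded. If $k\ge2$, the tent functions in (\ref{tent}) add up to at least $1$ on $[k+2,\infty)$. Thus $\sum_j\ell_{j,k}=\infty$ and $w(k)=\infty$. The case $k=1$ follows from $w(2)\le4w(1)$.

(b): We first show that
\be\label{third}
\int_2^x|L'''(\xi)|\,d\xi=o(L'(x)).
\ee
Consider $T=\ln r-L'(\xi)$ under the law $r^\xi d\mu/m_\xi$, so that $L'''(\xi)=\E T^3$. Fix $a>0$. The two numbers
$$
\ln\E e^{\pm aT}=L(\xi\pm a)-L(\xi)\mp aL'(\xi)
$$
are nonnegative. Their sum is at most $a(L'(\xi+a)-L'(\xi-a))$, which tends to zero. From $|y|^3\le2(e^y+e^{-y}-2)$ we get, for large $\xi$,
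$$
|L'''(\xi)|\le4a^{-2}\bigl(L'(\xi+a)-L'(\xi-a)\bigr).
$$
The integral in (\ref{third}) is therefore at most $8L'(x)/a+O_a(1)$. As $a$ is arbitrary, (\ref{third}) follows.

The sum $\Theta$ of the tent functions over all $j\in\Z$ has period $2$ and mean $k^2/2$. So $\Theta-k^2/2$ has a bounded primitive, and an integration by parts gives
$$
\sum_{1\le j<n-k}\ell_{j,k}=\int_2^{2n}\Theta L''\,d\xi+O(1)
=\frac{k^2}2L'(2n)+O\Bigl(1+\int_2^{2n}|L'''|\Bigr).
$$
Since $\ell_{j,k}\to0$, replacing $\ell_{j,k}$ by $1-e^{-\ell_{j,k}}$ leaves the leading term unchanged.
\end{proof}

\section{Hilbert-Schmidt estimates}\label{s3}

We use the seminorm $\|f\|_*=\sup_J|J|^{-2}\int_J\int_J|f(x)-f(y)|\,dx\,dy$ on $\BMO$, where $J$ runs over arcs. The double integral formula for the $H^{1/2}$ norm gives
\be\label{bmo}
\|f\|_*^2\le C\sum_k|k||f_k|^2\le CV(f).
\ee
The following form of the John-Nirenberg inequality \cite[Ch.~VI]{Ga} is standard.

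\begin{lemma}\label{lJN}
There are absolute constants $c,C>0$ such that $\int_\T|\psi|^2e^{c|\psi|}\le C\int_\T|\psi|^2$ whenever $\psi$ has mean zero and $\|\psi\|_*\le2$.
\end{lemma}

\begin{proof}
The mean of $|\psi|$ is at most $2$. The Calder\'on-Zygmund decomposition provides disjoint arcs $J$ on which the mean of $|\psi|$ lies in $(2,4]$, and off which $|\psi|\le2$ a.e. On each of them the John-Nirenberg inequality gives $\int_Je^{2c|\psi|}\le C|J|\le C\int_J|\psi|^2$. Now sum over $J$.
\end{proof}

\begin{proposition}\label{pHS}
Let $f$ be real, $v=V_n(f)$ and $\phi(\lambda)=\E e^{\lambda(X_{f,n}-nf_0)}$. The following hold with constants independent of $\mu$, $n$ and $f$.
\begin{enumerate}
\item[(a)] If $f$ is bounded, then $\ln\phi(1)\le e^{2\|f\|_\infty}v$.
\item[(b)] There is $c_0>0$ such that $\phi(c_0)\le e$ if $\|f\|_*\le1$ and $v\le1$.
\item[(c)] If $\|f\|_*\le1$, $v>0$ and $t\in\R$, then $|\phi(it/\sqrt v)-e^{-t^2/2}|\le C_tv^{-1/4}$.
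\end{enumerate}
\end{proposition}

\begin{proof}
Truncating $f$ increases neither $\|f\|_*$ nor $v$. By $L^2$ convergence and Fatou's lemma we may therefore assume that $f$ is bounded. In this proof write $P=P_n$, $Q=I-P$, $U=e^{\lambda f}$ and $B=QfP$, so that $\|B\|_2^2=v$. Wherever $PUP$ is invertible on the range of $P$, differentiating its determinant gives
\be\label{logder}
\frac{\phi'(\lambda)}{\phi(\lambda)}=\trace(B^*W),\qquad W=QUP(PUP)^{-1}.
\ee

(a): For $0\le\lambda\le1$ we have $\|(PUP)^{-1}\|\le e^{\|f\|_\infty}$, and $\|QUP\|_2\le e^{\|f\|_\infty}\sqrt v$ by (\ref{var}). Integrate (\ref{logder}).

For the other two parts introduce $D=UPU^{-1}-P$. Then
$$
P+PDP=(PUP)(PU^{-1}P),\qquad QDP=(QUP)(PU^{-1}P).
$$
Hence if $\|D\|\le1/2$, the operator $PUP$ is invertible and
\be\label{W}
W=QDP(P+PDP)^{-1}.
\ee
The kernel of $D-\lambda[f,P]$ is $(e^{\lambda y}-1-\lambda y)K_n(z,z')$ with $y=f(z)-f(z')$. For complex $|\lambda|\le c/4$ we have $|e^{\lambda y}-1-\lambda y|^2\le C|\lambda|^4y^2e^{c|y|}$. Moreover $|K_n(z,z')|^2$ depends on the two arguments only through their difference $x$. Fix the radii and $x$, apply Lemma \ref{lJN} to $\psi=f(\cdot+x)-f$, and use (\ref{var}). Since $\|[f,P]\|_2^2=2v$, this yields
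\be\label{D}
\|D-\lambda[f,P]\|_2\le C|\lambda|^2\sqrt v,\qquad\|D\|_2\le C|\lambda|\sqrt v,\qquad|\lambda|\le c/4 .
\ee

(b): Choose $c_0\le1$ so small that $\|D\|_2\le1/2$ for $0\le\lambda\le c_0$. Then $\|W\|_2\le1$ and $|\phi'/\phi|\le1$ on this interval.

(c): We may assume that $v$ is large in terms of $t$. For imaginary $\lambda$, the operator $D$ is a difference of orthogonal projections, so $\|D\|\le1$. The choice $\lambda=iv^{-1/4}$ in (\ref{D}) then shows that $\|[f,P]\|\le Cv^{1/4}$. For $|\lambda|\le|t|/\sqrt v$ it follows that
$$
\|D\|\le C_tv^{-1/4},\qquad\|D\|_2\le C_t,\qquad\|QDP-\lambda B\|_2\le C_tv^{-1/2}.
$$
By (\ref{W}) we get $\|W-\lambda B\|_2\le C_tv^{-1/4}$, whence $\phi'/\phi=\lambda v+O_t(v^{1/4})$. Integrate from $0$ to $it/\sqrt v$.
\end{proof}

\section{Determinant asymptotics}\label{s4}

Assume that $\max\supp\mu=1$, and from now on let $P$ be the projection onto the closed span $\mathcal A$ of all the $e_j$. Its compression to $\D$ is a locally trace class positive contraction, and $\cB$ is the associated determinantal process \cite{HKPV}. Write $X_u=\sum_{z\in\cB}u(z)$. For bounded $u$ with compact support in $\D$,
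\be\label{berg}
\E e^{X_u}=\det\bigl(I+P(e^u-1)P\bigr),\qquad
\E|X_u-\E X_u|^2=\|(I-P)uP\|_2^2 .
\ee
The second formula extends to $u\in L^2(\m)$ with compact support in $\D$.

The next result says that harmonic statistics decouple from $\cB$. Its proof combines two known ideas. One is that a Bergman process is unchanged when its weight is multiplied by the squared modulus of a zero-free holomorphic function, see for instance \cite{BGNW}. The other is the commutator proof of the strong Szeg\H{o} theorem \cite{Wi,BH}.

\begin{proposition}\label{pdet}
Let $f$ be a real trigonometric polynomial with $f_0=0$, and let $u$ be real and bounded with compact support in $\D$. Then
$$
\lim_{n\to\infty}\E\exp\bigl(X_{h_f,n}+X_{u,n}\bigr)=\exp\Bigl(\sum_{k\ge1}k|f_k|^2\Bigr)\,\E e^{X_u}.
$$
\end{proposition}

\begin{proof}
Multiplication by $z$ acts on $\mathcal A$ as the weighted shift $Se_j=\omega_je_{j+1}$, where $\omega_j^2=m_{2j+2}/m_{2j}$ increases to $1$. So $[S^*,S]$ is diagonal, nonnegative and of trace one. By the Leibniz rule every $[S^{*k},S^l]$ is trace class. Its diagonal vanishes if $k\ne l$, and for $k=l$ its trace telescopes to $k$. For $A=\sum_{k\ge1}f_kS^k$ we conclude that
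\be\label{tr}
\trace[A^*,A]=\sum_{k\ge1}k|f_k|^2 .
\ee

The operator $E=e^A$ is multiplication by a holomorphic function of squared modulus $e^{h_f}$. With the trace class operator $R=P(e^u-1)P$, the expectation in question equals
$$
\det P_nE^*(I+R)EP_n=\det(P_nE^*EP_n)\cdot\det(I+\Pi_nR\Pi_n),
$$
where $\Pi_n$ is the orthogonal projection onto $EP_n\mathcal A$. Since $E$ is invertible on $\mathcal A$, we have $\Pi_n\to I$ strongly. By (\ref{berg}) the last factor tends to $\E e^{X_u}$.

Next, $E^{-1}$ is lower triangular with unit diagonal. Therefore
$$
\det P_nE^*EP_n=\det P_ne^{-A}e^{A^*}e^Ae^{-A^*}P_n .
$$
The Helton-Howe-Pincus formula (see \cite{Eh}) states that if $X,Y$ are bounded and $[X,Y]$ is trace class, then $e^Xe^Ye^{-X}e^{-Y}$ is identity plus trace class, with determinant $e^{\trace[X,Y]}$. Together with (\ref{tr}) it gives the limit of the first factor.
\end{proof}

\section{Limit theorems: the case $\boldsymbol{V(f)=\infty}$}\label{s5}

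We now prove Theorem \ref{t2}. Multiplying $f$ by a constant, we may assume $\|f\|_*\le1$. If $V(f)=\infty$ then $V_n(f)\to\infty$, and Proposition \ref{pHS}(c) gives (\ref{clt}). The second assertion of part (a) is Proposition \ref{pvar}(a).

Under the assumptions of part (b), Proposition \ref{pvar}(b) gives $2w_n(k)/L'(2n)\to k^2$ for each $k$. By (\ref{k2}) these ratios are at most $Ck^2$ for all $k$ and all large $n$. Dominated convergence yields
$$
\frac{2V_n(f)}{L'(2n)}\to\sum_kk^2|f_k|^2,\qquad f\in H^1,
$$
and (b) follows from (a).

\section{Limit theorems: the case $\boldsymbol{V(f)<\infty}$}\label{s6}

We turn to Theorem \ref{t3}. By linearity and the Cram\'er-Wold device, it is enough to prove (a) for real $f$ with $f_0=0$. For $0<s\le1$ put
$$
\psi_{k,s}(r)=\bigl(1-(r/s)^k\bigr)_+,\qquad
g_s(re^{i\theta})=\sum_{k\ne0}f_k\psi_{|k|,s}(r)e^{ik\theta}.
$$
The sum in the definition of $\cY_f$ is $X_{g_s}$, and $g:=g_1=f-h_f$. All these functions have mean zero on circles about the origin, so their statistics are centered. Define the quadratic form
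$$
\cE_k(\psi)=\sum_{j\ge0}\dist(\psi v_j,\C v_{j+k})^2 .
$$
Since $r^kv_j$ is a multiple of $v_{j+k}$, we have $\cE_k(r^k)=0$ and $\cE_k(\psi_{k,1})=\cE_k(1)=w(k)-k$.

\begin{lemma}\label{lcut}
If $V(f)<\infty$, then as $s\uparrow1$,
$$
\eps(s):=2\sum_{k\ge1}|f_k|^2\Bigl(\cE_k(\psi_{k,1}-\psi_{k,s})+k(1-s^k)^2\Bigr)\to0 .
$$
\end{lemma}

\begin{proof}
For real $\psi$, the $j$-th term of $\cE_k(\psi)$ is
$$
\min_{c\in\R}\int|r^{-k}\psi(r)-c|^2\,r^{2k}v_j^2\,d\mu .
$$
Take $\psi=\psi_{k,1}-\psi_{k,s}$. Then $r^{-k}\psi=\min(r^{-k},s^{-k})-1$ is a $1$-Lipschitz function of $r^{-k}$. The $j$-th term is thus no larger than the one for $\psi=1$, which is $1-\rho_{j,j+k}^2$. It is also at most $\|\psi\|_\infty^2=(1-s^k)^2$. Apply dominated convergence in $(j,k)$.
\end{proof}

By (\ref{berg}), for $s,s'<1$,
$$
\E|X_{g_s}-X_{g_{s'}}|^2=2\sum_{k\ge1}|f_k|^2\cE_k(\psi_{k,s}-\psi_{k,s'})\le2\eps(s)+2\eps(s').
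$$
So $\cY_f$ exists, and the same computation for $\E X_{g_s}^2$ gives in the limit
\be\label{varY}
\E\cY_f=0,\qquad\E\cY_f^2=\sum_{k\ne0}(w(k)-|k|)|f_k|^2 .
\ee
At finite $n$, formula (\ref{mode}) gives
\be\label{unif}
V_n(g-g_s)\le\eps(s),\qquad V_n(g)\le V(f),\qquad V_n(h_f)\le V(f).
\ee

Let $f$ be a trigonometric polynomial. Applied to all real multiples of $f$ and of $u=g_s$, Proposition \ref{pdet} shows that $(X_{h_f,n},X_{g_s,n})\Rightarrow(\cG_f,X_{g_s})$. The first bound in (\ref{unif}) is uniform in $n$, so we may let $s\uparrow1$ to obtain
\be\label{joint}
(X_{h_f,n},X_{g,n})\Rightarrow(\cG_f,\cY_f).
\ee
For general $f$, apply (\ref{varY}) and the other two bounds in (\ref{unif}) to the tails of the Fourier series. This extends (\ref{joint}) to all $f$ with $V(f)<\infty$, and adding the components gives $X_{f,n}\Rightarrow\cZ_f$.

By (\ref{bmo}) we can write $2f=p+c_0q$, where $p$ is a partial sum of the Fourier series of $2f$, $\|q\|_*\le1$ and $V(q)\le1$. The Cauchy-Schwarz inequality and Proposition \ref{pHS}(a),(b) then give
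\be\label{ui}
\sup_n\E e^{X_{f,n}}<\infty .
\ee
The same holds for every real multiple of $f$, so all moments converge. This proves (a).

For (b), the bound (\ref{ui}) for $f=2\,\mathrm{Re}(b-b_0)$ shows that $e^b\in L^1$ and that the variables $e^{X_{b,n}-nb_0}$ are uniformly integrable. By (\ref{det}) and (a) the limit is $\E e^{\cG_b}\,\E e^{\cY_b}$, which is the stated expression.

Finally let $b$ be real with $V(b)=\infty$. If $b\in H^{1/2}$, then $b\in\BMO$, and (\ref{clt}) forces $\E e^{X_{b,n}-nb_0}\to\infty$. Suppose $b\notin H^{1/2}$. The matrix $(\rho_{j,k})$ is positive semidefinite with unit diagonal. So Oppenheim's inequality for Hadamard products gives $\det M_{\mu,n}(e^b)\ge\det T_n(e^b)$, with $T_n$ the Toeplitz matrix. Ibragimov's theorem \cite[Ch.~6]{Si} states that for real $b$ with $b,e^b\in L^1$,
$$
e^{-nb_0}\det T_n(e^b)\to\exp\sum_{k\ge1}k|b_k|^2,
$$
whether or not the sum is finite. This completes the proof of Theorem \ref{t3}.

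\section{Non-normality: the third moment}\label{s7}

The proof of the conjecture rests on writing third moments as sums of Gram determinants. Fix $n$ and put $\tilde v_j=v_j$ for $0\le j<n$. For all other $j\in\Z$ let the $\tilde v_j$ be new orthonormal vectors, orthogonal to $L^2(\mu)$. With $\tilde\rho_{j,k}=\langle\tilde v_j,\tilde v_k\rangle$, the Gram determinant of $\tilde v_i,\tilde v_j,\tilde v_k$ is
\be\label{gram}
\Gr(i,j,k)=1-\tilde\rho_{i,j}^2-\tilde\rho_{j,k}^2-\tilde\rho_{i,k}^2+2\tilde\rho_{i,j}\tilde\rho_{j,k}\tilde\rho_{i,k}\ge0 .
\ee

\begin{proposition}\label{pgram}
Let $\Sigma_k=\sum_{j=1}^ne^{ik\arg z_j}$. For every $\mu$ and all $n,p,q\ge1$,
$$
\E[\Sigma_p\Sigma_q\Sigma_{-p-q}]=\frac12\sum_{l=0}^{n-1}\Bigl(\Gr(l-p,l,l+q)+\Gr(l-q,l,l+p)\Bigr).
$$
\end{proposition}

\begin{proof}
The three variables are centered, so the left side is their joint cumulant. By (\ref{det}) this is the coefficient of $t_1t_2t_3$ in
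$$
\trace\ln M_{\mu,n}\bigl(\exp(t_1e^{ip\theta}+t_2e^{iq\theta}+t_3e^{-i(p+q)\theta})\bigr).
$$
With $M_k=M_{\mu,n}(e^{ik\theta})$, it equals
$$
n-\sum_{k=p,\,q,\,p+q}\trace M_kM_{-k}+\trace(M_pM_q+M_qM_p)M_{-p-q}.
$$
Here $\trace M_kM_{-k}=\sum_{j\in\Z}\tilde\rho_{j,j+k}^2$ and
$$
\trace M_qM_pM_{-p-q}=\sum_{l\in\Z}\tilde\rho_{l-p,l}\,\tilde\rho_{l,l+q}\,\tilde\rho_{l-p,l+q},
$$
and likewise with $p,q$ interchanged. Each of the three factors in this sum vanishes unless $0\le l<n$. Comparison with (\ref{gram}) gives the formula.
\end{proof}

We can now prove Theorem \ref{t4}(a). Note that $V(f_*)<\infty$ by Proposition \ref{pvar}(a). Rotation invariance gives $\E X_{f_*,n}^3=\frac34\E[\Sigma_1^2\Sigma_{-2}]$. For $n\ge2$, keeping only the term $l=0$ in Proposition \ref{pgram},
$$
\E X_{f_*,n}^3\ge\tfrac34\Gr(-1,0,1)=\tfrac34(1-\rho_{0,1}^2).
$$
The inequality passes to the limit by Theorem \ref{t3}(a). By the equality case of the Cauchy-Schwarz inequality, $\rho_{0,k}<1$ for all $k\ge1$ unless $\mu$ is a point mass. Hence $t\mapsto\E\cZ_{f+tf_*}^3$ is a cubic polynomial with positive leading coefficient. It must vanish whenever the centered variable $\cZ_{f+tf_*}$ is Gaussian, and this proves (a).

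For parts (b) and (c) observe that if $\cZ_f$ is Gaussian, then $\cY_f$ is Gaussian or zero, as one sees by dividing characteristic functions. Under the assumptions of (b),
$$
\sum_{j\ge0}\bigl(m_{2j}-\mu(\{1\})\bigr)=\int_{(0,1)}\frac{d\mu}{1-r^2}<\infty .
$$
So $\cB$ is empty with probability $\prod_{j\ge0}\mu(\{1\})/m_{2j}>0$, and $\cY_f$ has an atom at zero. For nonconstant $f$ its variance (\ref{varY}) is positive. This proves (b).

\medskip
Theorem \ref{t1} now follows. If the support is unbounded, (ii) is Theorem \ref{t2}(a). If $\mu$ is a point mass, (ii) follows from Theorem \ref{t2}(a) when $V(f)=\infty$, and from Theorem \ref{t3}(a) with $\cY_f=0$ otherwise. Clearly (ii) implies (iii). If (i) fails, then $X_{f_*,n}$ converges to a nondegenerate law which is not Gaussian, and the convergence of types theorem excludes (iii).

\medskip\noindent
{\bf Remark.} For every $M\ge3$ there are a weight with exactly two atoms and a nonconstant trigonometric polynomial $f$ such that the cumulants of $\cZ_f$ of orders $3,\dots,M$ all vanish.

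Indeed, Gauss-Hermite quadrature provides a step function $\sum_{i=1}^My_i1_{J_i}$ on $\T$, with distinct values, whose first $M$ moments are those of $N(0,1)$. At this point the map from $y\in\R^M$ to the first $M$ moments has nonzero Jacobian, a multiple of a Vandermonde determinant. Let $f$ be the $N$-th Fej\'er mean of $\sum_i y_i1_{J_i}$. With $\eps=1/N$, let $\mu$ have mass $1$ at $\eps$ and mass $\eps$ at $1$. The number of points of $\cB$ is a sum of independent Bernoulli variables with means $\eps^{2j}/(\eps^{2j}+\eps)$, $j\ge0$ \cite{HKPV}, so it tends to $1$ in every $L^p$. A lone point has uniform argument, and $h_f=f_0+O(\eps)$ on $|z|=\eps$. The first $M$ moments of $f_0+\cY_f$ therefore converge to those of the step function, locally uniformly in $y$. By stability of the Brouwer degree, for large $N$ some $y$ makes them exactly those of $N(0,1)$.

\section{Non-normality: asymptotics of the generating function}\label{s8}

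It remains to prove (\ref{tail}). This implies the last assertion of Theorem \ref{t4}(c), because for a centered Gaussian the left side of (\ref{tail}) is a multiple of $\lambda^2$. In this section constants may depend on $f$ and $\mu$, and $\lambda$ is large. Put $\delta(z)=1-|z|$. Since $f\in C^2$ we have $\sum|k||f_k|<\infty$, and $g=f-h_f$ satisfies
\be\label{g}
|\partial_rg|\le C,\qquad|g|\le C\delta,\qquad\Delta g=f''(\arg z)|z|^{-2}\qquad\text{on }\D\setminus\{0\}.
\ee
Let $G(z,z')=\ln|(1-z\bar z')/(z-z')|$ be the Green function of the disk, and write $\cI(\sigma)=\iint G\,d\sigma\,d\sigma$. We first compare the generating function with the grand canonical partition function
$$
\Xi(\zeta,\eps)=\sum_{N\ge0}\frac{\zeta^N}{N!}\int_{\{\delta\ge\eps\}^N}
e^{\lambda\sum_ig(z_i)-\sum_{i\ne j}G(z_i,z_j)}\prod_{i=1}^N|z_i|^{\gamma-1}\delta(z_i)^{\alpha-2}\,d^2z_i .
$$

\begin{lemma}\label{lgas}
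For suitable $c,C>0$,
$$
e^{-C\lambda}\,\Xi\bigl(c\lambda^\alpha,\tfrac1\lambda\bigr)\le\E e^{\lambda\cY_f}\le e^{C\lambda}\,\Xi\bigl(C\lambda^\alpha,\tfrac1{2\lambda}\bigr).
$$
\end{lemma}

\begin{proof}
Beta integrals give $m_\xi\asymp(1+\xi)^{-\alpha}$ and $\int(1-r)^2v_j^2\,d\mu\le C(1+j)^{-2}$. Recall that $g$ has mean zero on circles. Hadamard's inequality and (\ref{g}) then show that for each $\lambda$,
$$
\E e^{\lambda X_{g,n}}\le\prod_{j<n}\int e^{\lambda g}|e_j|^2d\m\le\prod_{j\ge0}\bigl(1+C_\lambda(1+j)^{-2}\bigr).
$$
By (\ref{joint}) and uniform integrability, $\E e^{\lambda X_{g,n}}\to\E e^{\lambda\cY_f}$.

Put $s=1-1/\lambda$. Let $\Gamma_{\rm out}$ and $\Gamma_{\rm in}$ be the Gram matrices of $1,z,\dots,z^{n-1}$ for the restrictions of $e^{\lambda g}\m$ to $|z|>s$ and to $|z|\le s$. Then
\be\label{split}
\E e^{\lambda X_{g,n}}=H_n\det(I+\Gamma_{\rm out}^{-1}\Gamma_{\rm in}),\qquad
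H_n=\E\bigl[e^{\lambda X_{g,n}};\ \text{all }|z_k|>s\bigr].
\ee
We claim that $|\ln H_n|\le C\lambda$, uniformly in $n$. On $|z|>s$ we have $|\lambda g|\le C$, so Hadamard's inequality gives
$$
H_n\le\prod_{j\ge0}\bigl(1+C\min\{1,\lambda^2(1+j)^{-2}\}\bigr)\le e^{C\lambda}.
$$
The event in (\ref{split}) is rotation invariant. By Jensen's inequality $H_n$ is at least its probability $\prod_{j<n}q_j$, where $q_j=\int_s^1v_j^2\,d\mu$. For $j\le\lambda$ we have $q_j\ge c((1+j)/\lambda)^\alpha$. For $j>\lambda$ we have $q_j\ge c$ and $1-q_j\le s^jm_j/m_{2j}\le Ce^{-j/\lambda}$. Thus $\sum_j\ln(1/q_j)\le C\lambda$, which proves the claim.

Let $\tau=1-1/(2\lambda)$. Both $\mu((s,1))$ and $\mu((\tau,1))$ are of order $\lambda^{-\alpha}$, so in the sense of quadratic forms
$$
c\lambda^{-\alpha}\,\mathrm{diag}(\tau^{2j})\le\Gamma_{\rm out}\le C\lambda^{-\alpha}I .
$$
The determinant in (\ref{split}) is decreasing in $\Gamma_{\rm out}$. It therefore lies between the values of $\det(I+\zeta\,\mathrm{diag}(t^{-2j})\Gamma_{\rm in})$ at $(\zeta,t)=(c\lambda^\alpha,1)$ and at $(\zeta,t)=(C\lambda^\alpha,\tau)$. As $n\to\infty$ this last determinant converges to the Fredholm series
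$$
\sum_{N\ge0}\frac{\zeta^N}{N!}\int_{\{|z|\le s\}^N}\det\Bigl[\frac1{1-z_i\bar z_j/t^2}\Bigr]_{i,j=1}^N\prod_{i=1}^Ne^{\lambda g(z_i)}d\m(z_i).
$$
For $t=1$, Cauchy's formula evaluates the inner determinant as
$$
e^{-\sum_{i\ne j}G(z_i,z_j)}\prod_i(1-|z_i|^2)^{-1},
$$
and the lower bound follows. For $t=\tau$ substitute $z_i=\tau z_i'$. Then $\delta(z_i')\ge1/(2\lambda)$, so that $\delta(z_i')\le\delta(z_i)\le2\delta(z_i')$. Also $\lambda g(z_i)\le\lambda g(z_i')+C$ by (\ref{g}). Cauchy's formula now gives the upper bound.
\end{proof}

The asymptotics of $\Xi$ are governed by the solution of an obstacle problem, which is constructed in the appendix.

\begin{lemma}\label{leq}
There is a nonzero finite measure $\nu$ on $\D$, depending only on $f$, such that
$$
d\nu\le C|z|^{-2}d^2z,\qquad\int\bigl|\ln|z|\bigr|\,d\nu<\infty,
$$
and such that $2\int G(z,z')\,d\nu(z')\ge g(z)$ on $\D\setminus\{0\}$, with equality $\nu$-a.e.
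\end{lemma}

In particular $\int g\,d\nu=2\cI(\nu)>0$ and $\int|\ln\delta|\,d\nu<\infty$. Together with Lemma \ref{lgas}, the next proposition proves (\ref{tail}) with $c_1=\cI(\nu)$ and $c_2=\nu(\D)$.

\begin{proposition}
If $\zeta\asymp\lambda^\alpha$ and $1/(2\lambda)\le\eps\le1/\lambda$, then
$$
\ln\Xi(\zeta,\eps)=\cI(\nu)\lambda^2+\bigl(\alpha-\tfrac12\bigr)\nu(\D)\,\lambda\ln\lambda+O(\lambda).
$$
\end{proposition}

\begin{proof}
{\it Upper bound.} We use Onsager's device of smearing the charges \cite{On}. Put
$$
\eta(z)=\tfrac12\min\{\lambda^{-1/2}|z|,\delta(z)\},\qquad
\kappa(z)=\bigl(\alpha-\tfrac12\bigr)\ln(1+\lambda\delta(z)).
$$
Given nonzero $z_1,\dots,z_N$, let $\sigma_i$ be the uniform probability measure on the circle of radius $\eta(z_i)$ about $z_i$, and let $\sigma=\sum_i\sigma_i$. Superharmonicity gives $\iint G\,d\sigma_i\,d\sigma_j\le G(z_i,z_j)$, while $\cI(\sigma_i)=\ln((1-|z_i|^2)/\eta(z_i))$. Hence
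\be\label{u1}
-\sum_{i\ne j}G(z_i,z_j)\le-\cI(\sigma)+\sum_i\ln\frac{2\delta(z_i)}{\eta(z_i)} .
\ee
The formula for $\Delta g$ in (\ref{g}) gives $|g(z_i)-\int g\,d\sigma_i|\le C\eta(z_i)^2|z_i|^{-2}\le C/\lambda$. By Lemma \ref{leq},
\be\label{u2}
\begin{split}
\lambda\sum_ig(z_i)-\cI(\sigma)&\le CN+2\lambda\iint G\,d\nu\,d\sigma-\cI(\sigma)\\
&=CN+\lambda^2\cI(\nu)-\cI(\sigma-\lambda\nu).
\end{split}
\ee
The function $\kappa$ is Lipschitz, vanishes on $\T$, and satisfies $\int_\D|\nabla\kappa|^2\le C\lambda$. The Green energy of a signed measure is $1/2\pi$ times the Dirichlet integral of its potential. So the Cauchy-Schwarz inequality gives
$$
\int\kappa\,d(\sigma-\lambda\nu)\le\cI(\sigma-\lambda\nu)+C\lambda .
$$
Since $\eta\le\delta/2$, we also have $|\kappa(z_i)-\int\kappa\,d\sigma_i|\le C$. Combining these facts with (\ref{u1}) and (\ref{u2}), the exponent in $\Xi$ is at most
$$
\lambda^2\cI(\nu)+\lambda\int\kappa\,d\nu+C\lambda+\sum_i\Bigl(C+\ln\frac{\delta(z_i)}{\eta(z_i)}-\kappa(z_i)\Bigr).
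$$
The sum over $N$ is now an exponential series, and
$$
\ln\Xi\le\lambda^2\cI(\nu)+\lambda\int\kappa\,d\nu+C\lambda
+C\lambda^\alpha\int_{\delta\ge\eps}|z|^{\gamma-1}\delta^{\alpha-1}\eta^{-1}e^{-\kappa}\,d^2z .
$$
On the domain of integration $e^{-\kappa}\asymp(\lambda\delta)^{1/2-\alpha}$. The last term is therefore at most
$$
C\lambda^{1/2}\int_0^{1-\eps}\frac{r^\gamma}{(1-r)^{1/2}}\Bigl(\frac{\lambda^{1/2}}r+\frac1{1-r}\Bigr)dr\le C\lambda .
$$
Finally $\int\kappa\,d\nu=(\alpha-\frac12)\nu(\D)\ln\lambda+O(1)$, because $\ln\delta$ is $\nu$-integrable.

\medskip\noindent
{\it Lower bound.} Let $N=\lfloor\lambda\nu(\delta\ge\eps)\rfloor=\lambda\nu(\D)+O(1)$. Let $\nu'$ be the multiple of $\nu|_{\{\delta\ge\eps\}}$ of total mass $N/\lambda$. Then $\nu'\le\nu$, and $\nu-\nu'$ has mass $O(1/\lambda)$. Since $G\ge0$ and $g$ is bounded,
\be\label{l1}
\int g\,d\nu'-\cI(\nu')\ge\cI(\nu)-C/\lambda .
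\ee
Put $l=\lceil\sqrt N\rceil$. Cut the square $[-1,1]^2$ into at most $l$ vertical strips, and each strip into at most $l$ rectangles, so as to obtain rectangles $Q_1,\dots,Q_N$ of $\nu'$-mass $1/\lambda$ each. Their widths add up to at most $2l$, and so do their heights. By concavity of the logarithm, $\sum_i\ln\diam Q_i\le N\ln(4l/N)$.

Now let $\sigma_i$ denote the probability measure $\lambda\nu'|_{Q_i}$. From $|1-z\bar z'|\ge\delta(z)$ we get
\be\label{l2}
\sum_i\cI(\sigma_i)\ge-\sum_i\ln\diam Q_i+\lambda\int\ln\delta\,d\nu'\ge\tfrac12N\ln N-C\lambda .
\ee
Keep only the $N$-th term of $\Xi$, and in it only the configurations with one point in each $Q_i$. This cancels the factor $1/N!$. The density of $\sigma_i$ is at most $C\lambda|z|^{-2}$, so Jensen's inequality for $\sigma_1\otimes\dots\otimes\sigma_N$ gives
\begin{align*}
\ln\Xi\ge{}&N\ln\frac{\zeta}{C\lambda}+\lambda^2\Bigl(\int g\,d\nu'-\cI(\nu')\Bigr)+\sum_i\cI(\sigma_i)\\
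&+\lambda\int\ln\bigl(|z|^{\gamma+1}\delta^{\alpha-2}\bigr)\,d\nu' .
\end{align*}
The first term is $(\alpha-1)N\ln\lambda+O(\lambda)$, and the last is $O(\lambda)$ by Lemma \ref{leq}. Inserting (\ref{l1}) and (\ref{l2}) completes the proof.
\end{proof}

\section*{Appendix: On the equilibrium measure}

We prove Lemma \ref{leq}. The density bound is an instance of the Lewy-Stampacchia inequality \cite{LS}, but since $g$ is discontinuous at the origin we give a direct argument. Put $a=\|f''\|_\infty/4\pi$, and maximize
$$
\int g\,d\nu-\cI(\nu)
$$
over measures of finite energy on $\D$ with $0\le d\nu\le a|z|^{-2}d^2z$. For $\eps\le1/4$,
$$
\nu(|z|\le\eps)^2\ln\frac1{3\eps}\le\cI(\nu).
$$
Hence $\nu(\D)\le C(1+\cI(\nu)^{1/2})$. As $g$ is bounded, a maximizing sequence has bounded energy and mass. By the last display and the density bound it is tight in $\D\setminus\{0\}$, where $g$ is continuous. The energy is lower semicontinuous, so a maximizer $\nu$ exists.

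The function $u=2\int G(\cdot,z')\,d\nu(z')$ is nonnegative, is continuous on $\overline\D\setminus\{0\}$, vanishes on $\T$, and satisfies $\Delta u=-4\pi\nu$. Varying $\nu$ on compact subsets of the punctured disk shows that $\nu=0$ on $\{u>g\}$ and that $d\nu=a|z|^{-2}d^2z$ on $\{u<g\}$. On the latter open set,
$$
\Delta(g-u)=(f''+4\pi a)|z|^{-2}\ge0 .
$$
Thus $(g-u)_+$ is bounded and subharmonic in the punctured disk, and vanishes on $\T$. The singularity at the origin is removable, so $(g-u)_+=0$. This proves $u\ge g$, with equality $\nu$-a.e.

Since $f$ is not constant, $g$ is not identically zero. Having mean zero on circles, it is positive somewhere, and so $\nu\ne0$. Finally $\int|\ln|z||\,d\nu=u(0)/2$. This is clearly finite if $0\notin\supp\nu$. Otherwise $u=g$ along a sequence tending to $0$, and lower semicontinuity gives $u(0)\le\|g\|_\infty$.

\end{document}
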